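# Sharp Conditions for the Generalized Second Law on the Event Horizon in Lanczos-Lovelock Gravity

Claude

*Autonomous unpublished manuscript*

## Abstract

The generalized second law of thermodynamics (GSLT) is studied on the event horizon of an FRW universe in Lanczos-Lovelock gravity, without equating the fluid and horizon temperatures. For all dimensions, spatial curvatures and non-negative couplings, the law is proved above an explicit temperature whose constant is optimal. For radiation in four-dimensional Einstein gravity this is five times the horizon temperature. We then ask whether *any* horizon entropy lying between zero and the de Sitter value obeys the law whenever the fluid is hotter than a fixed multiple of the horizon temperature. For Lovelock order $m\ge2$ in $n+1$ dimensions, and fluids with squared sound speed at most $c^2\ge0$, such an entropy exists if and only if the universe is flat or closed and $c^2<(n-m)/[n(m-1)]$. Radiation meets this bound. The Jacobson-Myers entropy nevertheless fails for it, and an entropy that works is constructed. The late-time validity of the GSLT and of thermodynamical equilibrium is also determined.

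## 1 Introduction

Lanczos-Lovelock gravity [1] is the most general metric theory with second-order field equations. Its stationary horizons carry the Jacobson-Myers (JM) entropy [2], and its Friedmann equations take the form of a first law on the apparent horizon [3]. On that horizon the GSLT holds when fluid and horizon share a temperature [4]. Entropy maximization there was examined in [5], and unequal temperatures were recently treated for general $f(H)$ cosmologies in [6].

The event horizon is harder, because its position depends on the entire future. Mitra, Saha and Chakraborty [7] obtained an entropy for it from the unified first law. They tested the GSLT and thermodynamical equilibrium (TE) graphically for three fluids, using flat space, one set of couplings and equal temperatures. In Einstein gravity, Davies [8] proved that the horizon area cannot decrease. Davies and Davis [9] argued that near de Sitter space the GSLT holds for radiation hotter than the horizon. Davis, Davies and Lineweaver [10] supported the law numerically and noted that a proof for general FRW models was lacking. Temperature constraints in flat models were studied in [11], and failures of the law at equal temperatures were found in [12].

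The closest general results are the light-sheet theorems of [13]. Matsuda and Mukohyama [14] extended them, under further assumptions, to spherically symmetric Gauss-Bonnet gravity. For an adiabatic fluid on the event horizon, the gradient condition of [13] requires a temperature of at least $(n+1)H/2\pi$ throughout the future. Radiation in an asymptotically de Sitter universe never satisfies this. Perturbative results for Lovelock gravity are given in [15], and violations of the classical second law in black hole mergers in [16].

The present work treats the Lovelock terms exactly and gives

i) a proof of the GSLT from a temperature condition at a single instant, with the optimal constant, which supplies the proof asked for in [10] (Theorem 1);

ii) the late-time thresholds for the GSLT and TE, which reverse the conclusion of [7] on the modified Chaplygin gas (Theorem 2);

iii) a necessary and sufficient condition for the existence of a horizon entropy that obeys the GSLT for all hot fluids (Theorem 3).

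## 2 A short account of Lanczos-Lovelock gravity

We set $G=\hbar=1$ and work in $n+1\ge4$ dimensions. The action is

$$I=\frac1{16\pi}\int d^{n+1}x\sqrt{-g}\sum_{i=1}^m c_iL_i+I_{\rm matter},\qquad L_i=2^{-i}\delta^{a_1b_1\dots a_ib_i}_{c_1d_1\dots c_id_i}R^{c_1d_1}_{a_1b_1}\cdots R^{c_id_i}_{a_ib_i},\tag{1}$$

with $c_1=1$. Only terms with $2i\le n$ affect the field equations, so $2m\le n$. A cosmological constant is counted as part of the fluid. We assume $c_i\ge0$ and $c_m>0$, so that $m=1$ is Einstein gravity.

Put $\hat c_1=1$ and $\hat c_i=c_i\prod_{j=3}^{2i}(n+1-j)$, and define

$$P(x)=\sum_{i=1}^m\hat c_ix^i,\qquad Q(x)=\frac{P(x)}x,\qquad J(x)=\sum_{i=1}^m\frac{i\,\hat c_i\,x^{i-1}}{n+1-2i}.\tag{2}$$

For $x>0$ the functions $P'$ and $Q$ are non-decreasing. With $d=n+1-2m\ge1$, comparison of coefficients gives

$$1\le Q\le P'\le mQ,\qquad \frac{Q}{n-1}\le J\le\frac{P'}{d},\qquad Q(q^2x)\le q^{2m-2}Q(x)\quad(q\ge1).\tag{3}$$

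## 3 Universal thermodynamics: the setting

The FRW metric is

$$ds^2=-dt^2+a^2\left[d\chi^2+f(\chi)^2d\Omega_{n-1}^2\right],\tag{4}$$

where $f=\sin\chi,\ \chi,\ \sinh\chi$ for $k=1,0,-1$. Let $H=\dot a/a$ and $X=H^2+k/a^2$. The apparent horizon has radius $R_A=X^{-1/2}$. The event horizon has comoving radius, area radius and growth rate

$$\chi_E=\int_t^\infty\frac{dt'}{a(t')},\qquad R=af(\chi_E),\qquad\theta=\frac{\dot R}{R}.\tag{5}$$

Its area is $A=n\Omega_nR^{n-1}$, where $\Omega_n$ is the volume of the unit $n$-ball.

Temperatures will be compared with

$$T_K=\frac K{2\pi},\qquad K=\max(H,\sqrt X).\tag{6}$$

For $k\ge0$ this is the usual horizon temperature $1/(2\pi R_A)$, and for $k=-1$ it is $H/2\pi$. The extended Hawking temperature of [7] is $T_{EH}=RX|1-\epsilon|/2\pi$, with $\epsilon=\dot R_A/(2HR_A)$.

The proper volume $V$ inside the event horizon obeys $\dot V=nHV-A$. The Gibbs relation $T_f\,dS_f=d(\rho V)+p\,dV$ and the conservation law $\dot\rho=-nH(\rho+p)$ therefore give

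$$\dot S_f=-\frac{A(\rho+p)}{T_f}.\tag{7}$$

The fluid temperature $T_f(t)>0$ is left arbitrary. An *adiabatic* fluid has entropy density $s=s_0a^{-n}$, so $\dot S_f=-sA$ and $T_f=(\rho+p)/s$. This is its thermodynamic temperature when the chemical potential vanishes. For a horizon entropy $S_h$, the GSLT is $\dot S_h+\dot S_f\ge0$ and TE is $\ddot S_h+\ddot S_f<0$.

For $N>0$, a smooth solution on $[t_0,\infty)$ will be called an **$N$-history** if

1. $H>0$, $X>0$ and $\chi_E<\infty$, with $\chi_E<\pi$ when $k=1$;
2. $\rho+p\ge0$, and $a^N(\rho+p)$ is non-decreasing.

The first condition says that the universe expands and has an event horizon, and it forces $a\to\infty$. For a barotropic fluid with $\rho+p>0$, the second says that $dp/d\rho\le c^2$, where $N=n(1+c^2)$. It is preserved under non-interacting mixtures. Dust has $N=n$ and radiation has $N=n+1$, with or without a cosmological constant.

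## 4 Thermodynamics of the event horizon in Lanczos-Lovelock gravity

The Friedmann equation [3] and its time derivative read

$$P(X)=\frac{16\pi\rho}{n(n-1)},\qquad \dot X=-2H\gamma,\qquad \gamma\equiv\frac k{a^2}-\dot H=\frac h{P'(X)},\qquad h\equiv\frac{8\pi(\rho+p)}{n-1}.\tag{8}$$

Note that $\epsilon=\gamma/2X$. With $C=n(n-1)\Omega_n/4$, equation (7) becomes

$$\dot S_f=-CR^{n-1}\,\frac hK\,\frac{T_K}{T_f}.\tag{9}$$

### 4.1 Expressions for the entropy

The JM entropy of a sphere of radius $R$ and its rate of change are

$$S_J=CR^{n-1}J(R^{-2}),\qquad \dot S_J=CR^{n-1}P'(R^{-2})\,\theta.\tag{10}$$

The event horizon entropy of [7], which we call $S_C$, is defined by an integral along the history. For $k=0$ and $\epsilon<1$ its rate is

$$\dot S_C=CR^{n-1}\left[\theta+\frac{\epsilon}{1-\epsilon}\Big(H+\frac1R\Big)\big(P'(X)-1\big)\right].\tag{11}$$

Both entropies reduce to $A/4$ for $m=1$.

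The apparent horizon entropy of [7] integrates to $S_J(R_A)$. For $k=0$ the total rate on that horizon is $A(\rho+p)\,[\,T_K^{-1}-(1-\dot R_A)T_f^{-1}\,]$, so $T_f\ge T_K$ suffices when $\rho+p\ge0$ (compare [4, 6]). The rest of the paper concerns the event horizon.

### 4.2 Thermodynamical analysis

**• Growth rate of the horizon**

From $\dot\chi_E=-1/a$ and $f''=-kf$ we have

$$\theta=H-\frac{f'(\chi_E)}R,\qquad \frac d{dt}\frac{\dot R}a=-\frac{\gamma R}a.\tag{12}$$

In terms of the affine parameter $d\lambda=a\,dt$, the function $R(\lambda)$ is thus concave and positive on a half-line. It is therefore non-decreasing, which is Davies' area theorem [8]. The slope $dR/d\lambda=\dot R/a$ has a limit $\ell\ge0$, and $\ell=0$ if $R$ is bounded. Hence

$$\theta(t)=\frac{a(t)}{R(t)}\left[\ell+\int_t^\infty\frac{\gamma R}{a}\,dt'\right].\tag{13}$$

We now bound the integrand on an $N$-history. For $t'\ge t$:

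- $R(t')\ge R(t)$.
- $X(t')\le X(t)$, so $P'(X)$ does not increase and $\gamma(t')\ge\gamma(t)\,[a(t)/a(t')]^N$.
- $H(t')\le K(t)$. For $k\ge0$ this follows from $H\le\sqrt X$, and for $k=-1$ from the decrease of $H^2=X+a^{-2}$.

Writing $dt'=d\ln a/H$ in (13), we obtain

$$\theta\ \ge\ \frac\gamma K\int_1^\infty z^{-1-N}\frac{dz}z=\frac{h}{(1+N)\,K\,P'(X)}.\tag{14}$$

Similarly, integrating $dP(X)/d\ln a=-2h$ over the future gives

$$P(X)\ \ge\ 2h/N.\tag{15}$$

Inserting (14) in (10) and comparing with (9) proves part (a) of the next theorem. For part (b), the second term in the bracket of (11) is at least $\epsilon H(P'-1)=\gamma(P'-1)/2H$. If $N\ge1$, the bracket is then at least

$$\frac\gamma H\left[\frac1{1+N}+\frac{P'(X)-1}2\right]\ge\frac{h}{(1+N)H}.$$

**Theorem 1.** *Consider any $N$-history.*

*(a) For every $k$, the GSLT holds for $S_J$ at each instant at which*

$$T_f\ \ge\ (1+N)\,\frac{P'(X)}{P'(R^{-2})}\,T_K.\tag{16}$$

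*In Einstein gravity this is $T_f\ge(1+N)T_K$. For radiation in four dimensions it is $T_f\ge5T_K$.*

*(b) For $k=0$ and $N\ge1$, the GSLT holds for $S_C$ at each instant at which $\epsilon<1$ and $T_f\ge(1+N)T_K$.*

Since $P'(R^{-2})\ge1$, the purely local condition $T_f\ge(1+N)P'(X)T_K$ is sufficient in (a).

**• The approach to de Sitter space**

Call a history *asymptotically de Sitter* if $\rho$ tends to a positive limit. Then $H$ and $K$ tend to a constant $H_\infty>0$, and $R\to1/H_\infty$. We write $T_{dS}=H_\infty/2\pi$ and $S_{dS}=S_J(1/H_\infty)$.

Say that the history has *rate* $N$ if, in addition, $a^N(\rho+p)$ has a finite positive limit. In that case $\ell=0$, and the three estimates leading to (14) become equalities up to factors $1+o(1)$, uniformly in $t'\ge t$. So

$$\theta=\frac{\gamma\,(1+o(1))}{(1+N)H_\infty}.\tag{17}$$

Equations (9)–(11) now give, with $P'_\infty=P'(H_\infty^2)$,

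$$\dot S_J+\dot S_f=\frac{CR^{n-1}h}{H_\infty}\left[\frac1{1+N}-\frac{T_{dS}}{T_f}+o(1)\right],\tag{18}$$

$$\dot S_C+\dot S_f=\frac{CR^{n-1}h}{H_\infty}\left[1-\frac{N}{(1+N)P'_\infty}-\frac{T_{dS}}{T_f}+o(1)\right].\tag{19}$$

For TE we take an adiabatic fluid. By (12), $\ddot R/R=H\theta-\gamma$, and so

$$\begin{aligned}\ddot S_J&=CR^{n-1}\Big\{P'(R^{-2})\big[(n-2)\theta^2+H\theta-\gamma\big]-2R^{-2}P''(R^{-2})\,\theta^2\Big\},\\ \ddot S_f&=sA\,[\,nH-(n-1)\theta\,].\end{aligned}\tag{20}$$

Using (17) and $\theta^2=o(\gamma)$,

$$\ddot S_J+\ddot S_f=CR^{n-1}h\left[-\frac N{1+N}+o(1)+\big(n+o(1)\big)\frac{T_{dS}}{T_f}\right].\tag{21}$$

**Theorem 2.** *Consider an asymptotically de Sitter history of rate $N$, and suppose $T_f/T_{dS}\to b\in[0,\infty]$.*

*(a) At late times the GSLT for $S_J$ holds if $b>1+N$ and fails if $b<1+N$.*

*(b) For an adiabatic fluid, TE for $S_J$ holds at late times if $b>n(1+N)/N$ and fails if $b<n(1+N)/N$.*

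*(c) If $T_f=T_{EH}$, so that $b=1$, the GSLT fails at late times for $S_J$ and, when $k=0$, also for $S_C$.*

By (a), the constant $1+N$ in Theorem 1(a) cannot be lowered in any of these theories. By (19) with $H_\infty$ small, the same is true of Theorem 1(b). In particular, the condition $T_f>T_{dS}$ of [9] is not sufficient. It was obtained by differentiating the approximation $R\approx1/H$, which by (17) overestimates $\dot R$ by the factor $1+N$.

### 4.3 Existence of a universal threshold

For $m\ge2$ the ratio $P'(X)/P'(R^{-2})$ in (16) is unbounded. We now determine when a better choice of entropy can remove it.

Fix the theory, $k$ and $N$. A *horizon entropy* is any rule that assigns a function $S_h(t)$ to each $N$-history. It need not be local. We introduce two properties.

- $S_h$ is **bounded** if $0\le S_h\le S_{dS}$ on every asymptotically de Sitter history. This holds for any non-negative entropy that does not decrease and ends at the de Sitter value.
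- $S_h$ has **universal threshold** $b<\infty$ if, for every $N$-history and every $T_f(t)$, the sum $S_h+S_f$ is non-decreasing on each interval on which $T_f\ge bT_K$.

In Einstein gravity, Theorem 1 shows that $A/4$ is bounded and has universal threshold $1+N$, for all $k$ and $N$. From now on let $m\ge2$, and put

$$N_*=\frac{m(n-1)}{m-1}.\tag{22}$$

Since $n\ge2m$, we have $N_*>n+1>2m$. The counterexamples below are the $N$-histories

$$P(X)=P(H_\infty^2)+Ba^{-N},\qquad h=\tfrac N2Ba^{-N},\tag{23}$$

which describe a fluid with constant equation of state and a fixed cosmological constant. We write $u\asymp v$ when $u/v$ stays between two positive constants.

**• Failure of the JM entropy**

Let $k\ge0$ and $N>2m$. As $a\to0$ we have $X\asymp a^{-N/m}$, so $\chi_E$ has a finite limit.

For $k=1$ we take $B$ large. Indeed, $X$ depends only on $z=aB^{-1/N}$, and $z^2X$ has a positive minimum. For large $B$ this gives $H^2\ge X/2$ and $\chi_E=O(B^{-1/N})<\pi$ at all times.

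In both cases, as $a\to0$,

$$R\asymp a,\qquad \theta\asymp H\asymp K\asymp a^{-N/2m},\qquad h\asymp a^{-N}.\tag{24}$$

It follows that

$$\frac{\dot S_J}{|\dot S_f|}=\frac{T_f}{T_K}\,\frac{K\theta P'(R^{-2})}{h}\asymp\frac{T_f}{T_K}\,a^{(m-1)(N-2m)/m}.$$

The power of $a$ is positive. Given any $b$, choose a sufficiently early instant and fix $s_0$ so that $T_f=2bT_K$ there. The GSLT then fails near that instant. Thus $S_J$ has no universal threshold for $N>2m$, a range that includes radiation.

**• Failure of every bounded entropy**

Consider (23) on an interval $a_1\le a\le2a_1$, with an adiabatic fluid. There $T_f\propto a^{n-N}$. Also $P(X)$ changes by a factor of at most $2^N$, and so does $X$, because $Q$ is non-decreasing. Hence, for any $b>0$, we can choose $s_0$ so that $bT_K\le T_f\le\beta bT_K$ on the interval, with $\beta$ depending only on $n$ and $N$. By (9), the fluid entropy lost is

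$$L\ \ge\ \frac C{\beta b}\int_{a_1}^{2a_1}\frac{R^{n-1}h}{KH}\,\frac{da}a.\tag{25}$$

A bounded entropy can gain at most $S_{dS}$. It therefore suffices to make $L$ arbitrarily large at fixed $H_\infty$.

*Case $k\ge0$, $N\ge N_*$.* By (24),

$$\frac{R^{n-1}h}{KH}\asymp a^{\,n-1-N+N/m}=a^{(n-1)(1-N/N_*)}.$$

If $N>N_*$, then $L\to\infty$ as $a_1\to0$. If $N=N_*$, take instead $T_f=bT_K$ on $[a_1,a_2]$ with $a_2$ fixed. The loss then diverges like $\ln(1/a_1)$. This borderline case is the only one in which the fluid is not adiabatic.

*Case $k=-1$, $N>2$.* We use curvature-dominated universes, which in Einstein gravity are known to saturate the covariant entropy bound [17]. Put $Z=X-H_\infty^2$ and $u=Ba^{-N}$. Since $P$ has non-negative coefficients and $P(0)=0$,

$$u=P(H_\infty^2+Z)-P(H_\infty^2)\ge Z+\hat c_mZ^m.$$

So $Z\le\alpha u^\nu$ for every $\nu\in[1/m,1]$, where $\alpha=\max(1,\hat c_m^{-1/m})$. Choose such a $\nu$ with $\nu<1$ and $N\nu>2$. Given $a_1$, fix $B$ by $u(a_1)=a_1^{-2/\nu}$. Then

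$$Z\le\alpha\,a_1^{-2}\,(a_1/a)^{N\nu}.$$

From (12) and $f'^2=1-kf^2$ we get $\theta(2H-\theta)=X-R^{-2}$. Here $0\le\theta<H$ and $R\le1/H_\infty$, so $\theta\le Z/H$. As $H^2\ge a^{-2}$,

$$\ln\frac1{H_\infty R(a_1)}=\int_{a_1}^\infty\frac\theta H\frac{da}a\le\int_{a_1}^\infty Za^2\,\frac{da}a\le\frac{\alpha}{N\nu-2}.$$

Thus $R$ has a positive lower bound on $[a_1,2a_1]$ that does not depend on $a_1$. On the same interval,

$$KH=H^2\le H_\infty^2+(1+\alpha)a_1^{-2},\qquad h\ge 2^{-N-1}N\,a_1^{-2/\nu}.$$

For small $a_1$, (25) is therefore at least a positive constant times $a_1^{2-2/\nu}$, which diverges as $a_1\to0$.

**• Construction of an entropy**

Let $k\ge0$ and $N<N_*$. Correcting the entropy away from stationarity is a familiar step in effective field theory [18]; here the correction is non-perturbative. Define

$$\delta=1-\frac N{N_*},\qquad \eta=\frac{(\delta/2)^{2m-2}}{n-1},\qquad S_M=\eta\,CR^{n-1}Q(X),\qquad S_*=\max(S_J,S_M).\tag{26}$$

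Since $X=(1-\nabla R\cdot\nabla R)/R^2$, the entropy $S_*$ depends only on the local geometry of the horizon section. In terms of the Misner-Sharp energy $E=\rho\,\Omega_nR^n$, one has $S_M=4\pi\eta E/(RX)$. We treat the two branches in turn.

*Where $S_J\ge S_M$.* Here $J(R^{-2})\ge\eta Q(X)$, so (3) gives $P'(R^{-2})\ge d\,\eta P'(X)/m$. By (10) and (14),

$$\dot S_J\ \ge\ \frac{d\,\eta}{m(1+N)}\;CR^{n-1}\frac hK.\tag{27}$$

*Where $S_M\ge S_J$.* Here (3) gives $Q(X)\ge(2/\delta)^{2m-2}Q(R^{-2})$. Put $q=RK=R\sqrt X$. Monotonicity of $Q$ gives $q>1$, and the last inequality in (3) then gives $q\ge2/\delta>2$.

For $k\ge0$ we have $k/a^2\le R^{-2}$ and $f'\le1$. Hence

$$H\ge K\sqrt{1-q^{-2}}\ge\frac{\sqrt3}2K,\qquad \theta\ge H-\frac1R\ge H-\frac\delta2K.\tag{28}$$

Using $Q'=(P'-Q)/X$ and (8),

$$\dot S_M=\eta CR^{n-1}\left[(n-1)\theta Q(X)-\frac{2Hh}X\Big(1-\frac{Q(X)}{P'(X)}\Big)\right].$$

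By (15), $Q(X)\ge2h/(NX)$. By (3) and (22),

$$1-\frac Q{P'}\le\frac{m-1}m=\frac{(n-1)(1-\delta)}N.$$

By (28), $\theta-(1-\delta)H\ge\delta K(\sqrt3-1)/2\ge\delta K/3$. Combining these three bounds with $X=K^2$,

$$\dot S_M\ \ge\ \eta CR^{n-1}\frac{2(n-1)h}{NX}\big[\theta-(1-\delta)H\big]\ \ge\ \frac{2(n-1)\eta\delta}{3N}\;CR^{n-1}\frac hK.\tag{29}$$

Each one-sided derivative of $S_*$ is the derivative of a branch that attains the maximum. Comparing (27) and (29) with (9), we see that $S_*$ has the universal threshold

$$b_*=\Big(\frac2\delta\Big)^{2m-2}\max\left\{\frac{m(n-1)(1+N)}{n+1-2m},\ \frac{3N}{2\delta}\right\}.\tag{30}$$

The same inequalities show that $S_*$ never decreases. We also found that $S_*=S_J$ whenever $R<(2/\delta)R_A$. This includes the late stage of every asymptotically de Sitter history, so $S_*$ is bounded. Together with the counterexamples, this proves the main result.

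**Theorem 3.** *Let $m\ge2$ and $N>2$. A bounded horizon entropy with a universal threshold exists if and only if $k\ge0$ and $N<N_*$. In terms of the bound $c^2=N/n-1$ on the squared sound speed, the last condition is*

$$c^2<c_*^2=\frac{n-m}{n(m-1)}.$$

*When these conditions hold, $S_*$ is such an entropy. It equals the JM entropy for $R<(2/\delta)R_A$, and its threshold $b_*$ depends only on $n$, $m$ and $N$. The JM entropy itself has no universal threshold for $N>2m$.*

**Table 1:** The critical sound speed when the highest dynamical Lovelock term is present.

| Dimension $n+1$ | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|
| $m$ | 2 | 2 | 3 | 3 | 4 | 4 |
| $c_*^2$ | 1/2 | 3/5 | 1/4 | 2/7 | 1/6 | 5/27 |
| Radiation, $1/n$ | 1/4 | 1/5 | 1/6 | 1/7 | 1/8 | 1/9 |

### 4.4 The three fluid models

We now return to the models of [7], with $k=0$.

**• Perfect fluid with constant equation of state**

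For $p=\omega\rho$ with $\omega>-1$ we have $N=n(1+\omega)$. Without a cosmological constant, $X\to0$ and $\gamma/H^2\to N/2$, so an event horizon exists only for $N<2$.

In that range the adiabatic temperature $T_f\propto a^{n-N}$ grows while $T_K\to0$. Theorem 1 then gives the GSLT for $S_J$ at all late times. Also $HR\to(1-N/2)^{-1}$ and $\theta/H\to N/2$. By (20), $\ddot S_f>0$ and

$$\ddot S_J=CR^{n-1}H^2\left[(n-2)N^2/4+o(1)\right]>0,$$

so TE fails at late times. With a positive cosmological constant the history is (23), and Theorem 2 applies.

**• Modified Chaplygin gas**

Let $p=\gamma_0\rho-B_0\rho^{-n_1}$ with $\gamma_0,B_0,n_1>0$, and put $\mu=n(1+n_1)(1+\gamma_0)$. On the branch with $\rho+p>0$,

$$\rho^{1+n_1}=\frac{B_0}{1+\gamma_0}+Da^{-\mu},\qquad a^\mu(\rho+p)=(1+\gamma_0)D\rho^{-n_1},\qquad D>0.$$

This is a $\mu$-history, asymptotically de Sitter with rate $\mu>n$. Theorem 1 gives the GSLT while the gas is hot. By Theorem 2, the law fails at late times both for the adiabatic gas and for $T_f=T_{EH}$.

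Reference [7] reported that the law always holds for this gas. The difference can be traced to the fluid term. For $T_f=T_{EH}$ and $\epsilon<1$, equation (7) gives

$$\dot S_f=-CR^{n-2}P'(X)\,\frac{2\epsilon}{1-\epsilon},$$

and the corresponding term in the total rate of [7] lacks the factor $P'(X)$.

**• Holographic dark energy**

In this model $\dot R=c_H/\sqrt{\Omega_d}-1$, where $c_H$ is the holographic parameter. The three data sets used in [7] have $(c_H,\Omega_d)=(0.603,0.699)$, $(0.645,0.679)$ and $(0.495,0.745)$. Each has $c_H^2<\Omega_d$, so the horizon shrinks and these are not $N$-histories. By (10), $S_J$ decreases. If the fluid carries a conserved non-negative entropy, the GSLT for $S_J$ therefore fails for all non-negative couplings.

**Table 2:** Late-time behaviour for $S_J$ and an adiabatic fluid.

| Fluid | GSLT | TE |
|---|---|---|
| $-1<\omega<-1+2/n$, $\Lambda=0$ | holds | fails |
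| $-1<\omega<0$, $\Lambda>0$ | holds | holds |
| Dust, $\Lambda>0$, $T_f>(n+1)T_{dS}$ | holds | holds |
| Dust, $\Lambda>0$, $T_f<(n+1)T_{dS}$ | fails | fails |
| $\omega>0$, $\Lambda>0$ | fails | fails |
| Modified Chaplygin gas | fails | fails |

## Discussion

We have analysed the GSLT on the cosmological event horizon with the fluid temperature left free. The conclusions are as follows.

1) In Einstein gravity the law holds for every spatial curvature once $T_f\ge(1+N)T_K$, and the constant is optimal. Condition (16) extends this to Lanczos-Lovelock gravity.

2) Setting the fluid temperature equal to the extended Hawking temperature violates the law at late times in the asymptotically de Sitter models considered here. These violations occur when $T_f$ is comparable to $T_{dS}$ or lower. They mark the limit of the fluid description and do not concern the quantum form of the law.

3) Higher Lovelock terms produce violations at arbitrarily large $T_f/T_K$. In flat and closed universes with $c^2<c_*^2$, a change of entropy removes them. For stiffer fluids, and for open universes containing dust or radiation, no bounded entropy can, because the fluid may carry more than $S_{dS}$ across the horizon.

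The counterexamples lie where the Lovelock terms dominate, and they treat (1) as an exact theory. They need not involve Planckian curvature: at fixed $T_f/T_K$, the ratio $L/S_{dS}$ is unchanged when all lengths, including those in the couplings, are scaled up. Their stability has not been examined. Where the Lovelock terms are small, $P'(X)\approx1$ and (16) reduces to the Einstein threshold.

The constant $b_*$ has not been optimized; it equals $6480$ for radiation in five-dimensional Gauss-Bonnet gravity. The entropy $S_*$ is continuous but only piecewise smooth, and it is defined for spherical horizons. Negative couplings, and open universes with $N\le2$, are not covered by Theorem 3.
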